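\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\desc}[2]{#2^{\downarrow #1}}

\title{Distributed Edge Connectivity in Sublinear Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daga, Henzinger, Nanongkai and Saranurak [STOC'19] showed that a simple network with $n$ nodes and diameter $D$ can compute its edge connectivity $\lambda$, and a cut of that size, in $\tilde O(n^{1-1/353}D^{1/353}+n^{1-1/706})$ rounds of the \CONGEST{} model. We give a short proof of this theorem, with $17$ and $34$ in place of $353$ and $706$.

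The earlier proofs that we know all search for the smallest cut that crosses a spanning tree at most twice. Ours avoids this search. When $\lambda$ is large, a random contraction leaves $\tilde O(n)$ edges, and the network has enough bandwidth to send all of them to every node. When $\lambda$ is small, a direct potential argument shows that one side of a minimum cut is a subtree in one of a few forests, and random parities identify it. Beyond textbook facts, the proof uses only a distributed minimum spanning tree algorithm and Karger's sampling theorem.
\end{abstract}

\section{Introduction}

The edge connectivity $\lambda$ of a graph is the size of its smallest cut. We study how a network can compute its own edge connectivity in the \CONGEST{} model, where a link carries $O(\log n)$ bits per round. Every node should learn $\lambda$, and should learn which of its edges lie in one common cut of size $\lambda$, a \emph{min-cut}. Running times depend on the number of nodes $n$ and the diameter $D$, and $\tilde O$ suppresses factors polylogarithmic in $n$.

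Nanongkai and Su \cite{NS14} solved the problem in $\tilde O(\lambda^4(\sqrt n+D))$ rounds, building on Thorup's theory of tree packings \cite{Tho07}. The first sublinear bound for all $\lambda$ on simple graphs was the $\tilde O(n^{1-1/353}D^{1/353}+n^{1-1/706})$ bound of Daga, Henzinger, Nanongkai and Saranurak \cite{DHNS19}. They call \cite{NS14} when $\lambda$ is small. Otherwise they contract the graph, using a connectivity certificate, an expander decomposition, trimming and shaving. On the contracted graph they simulate Karger's search \cite{Kar00} for the smallest \emph{2-respecting} cut, that is, the smallest cut with at most two edges in a given spanning tree.

Ghaffari, Nowicki and Thorup \cite{GNT20} replaced the contraction step by a much simpler random one and obtained $\tilde O(n^{0.8}D^{0.2}+n^{0.9})$ rounds. This is the simplest earlier proof that we know, and the one closest to ours. It retains both \cite{NS14} and the 2-respecting algorithm of \cite{DHNS19}. Dory, Efron, Mukhopadhyay and Nanongkai \cite{DEMN21} then reached $\tilde O(\sqrt n+D)$ rounds, even for weighted graphs, and Ghaffari and Zuzic \cite{GZ22} gave a universally optimal algorithm. Both rest on considerably more elaborate 2-respecting algorithms.

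\paragraph{Our Contributions.}
We prove the theorem of \cite{DHNS19} without using any of these min-cut algorithms.

\begin{thm}\label{thm:main}
On every simple network, $\tilde O(n^{1-1/17}D^{1/17}+n^{1-1/34})$ rounds suffice, with high probability, for all nodes to learn $\lambda$ and their incident edges in one common min-cut. In particular, $\tilde O(n^{1-1/353}D^{1/353}+n^{1-1/706})$ rounds suffice.
\end{thm}

Our aim is simplicity, and the bound is weaker than those of \cite{GNT20,DEMN21,GZ22}. Three parts of the proof in \cite{GNT20}, counting the results it calls, stand in the way of a short argument.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For large $\lambda$, it runs a 2-respecting algorithm on a contracted graph. Each contracted cluster has to act as one processor, so the cluster diameters must also be bounded.
\item For small $\lambda$, it needs Thorup's recursively defined \emph{ideal loads} and his theorem that greedy tree packings converge to them.
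\item It evaluates the cuts defined by a deep spanning tree through distributed computations of lowest common ancestors.
\end{enumerate}

We remove the first obstacle by not computing on the contracted graph at all. A random contraction leaves only $\tilde O(n)$ edges, and a highly connected network can broadcast that many messages in sublinear time. Each node then finds the min-cut by itself. The contraction is a variant of the one in \cite{GNT20}. That paper also reduces the number of edges by uniform sampling, for use in other models, and notes that its distributed algorithm does not need this step. The broadcast is a weak form of a theorem of Chandra, Chang, Dory, Ghaffari and Leitersdorf \cite{CCDGL24}, who used it to \emph{approximate} cuts. Our observation is that these two tools together make the 2-respecting search unnecessary.

For the second obstacle, we start from a theorem of de~Vos and Christiansen \cite{dVC25}, which sharpens an idea of \cite{NS14}. After greedily packing $\Theta(\lambda^3\log n)$ trees, either some tree crosses a min-cut once, or a min-cut surrounds a component of the edges whose load is below a certain threshold. Their proof also uses ideal loads. We let the algorithm try \emph{every} threshold at \emph{every} step of the packing. The resulting statement follows directly from the usual multiplicative-weights potential \cite{PST95}.

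For the third obstacle, note that both kinds of cut are boundaries of subtrees in forests. We put random labels on the edges, in the spirit of Pritchard and Thurimella \cite{PT11}, and compare cuts with the biased parity test of Kushilevitz, Ostrovsky and Rabani \cite{KOR00}. One subtree-sum routine then handles all of these cuts.

\section{Preliminaries}

\paragraph{Model.}
The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes and $m$ edges. Nodes have distinct $O(\log n)$-bit IDs, private randomness and unlimited computing power. In each synchronous round, a node may send an $O(\log n)$-bit message to each neighbor. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-a}$ for any prescribed constant $a$. We take union bounds over $\poly(n)$ such events without comment. The random choices of an edge are made by one endpoint and sent to the other.

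We use the following textbook routines \cite{Pel00}. In $O(D)$ rounds the nodes find the node $r$ of smallest ID and build a BFS tree from it, whose depth $D'$ lies in $[D/2,D]$. Over this tree they compute sums and minima in $O(D)$ rounds, so they may be assumed to know $n$, $D'$ and the minimum degree $\delta$. Any $M$ messages can be delivered to all nodes over a spanning tree of depth $h$ in $O(M+h)$ rounds.

\paragraph{Notations.}
For $\emptyset\ne S\subsetneq V$, the \emph{cut} $\partial(S)$ is the set of edges with exactly one endpoint in $S$. The nodes \emph{find} this cut if each learns whether it lies in $S$. After $O(D)$ more rounds, each node knows $|\partial(S)|$ and its own edges in $\partial(S)$. Every forest $F\subseteq E$ has node set $V$, and each of its trees is rooted at its node of smallest ID. We write $\desc{F}{v}$ for the set of descendants of $v$ in $F$, including $v$, and $\oplus$ for bitwise addition modulo $2$.

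\paragraph{Organization of this paper.}
Algorithm~\ref{alg:overview} is the whole algorithm. Section~\ref{sec:sums} gives the subtree-sum routine. Sections~\ref{sec:contraction} and~\ref{sec:large} treat large connectivity, and Section~\ref{sec:small} treats small connectivity. Section~\ref{sec:together} chooses the parameter $k$ that separates the two cases.

\begin{algorithm}[ht]
\DontPrintSemicolon
pack $\tilde O(k^3)$ spanning trees greedily and find the subtree $S$ of least score (Section~\ref{sec:small})\;
\lIf{$|\partial(S)|\le k$}{\Return $\partial(S)$}
\For{$\Theta(\log n)$ repetitions}{
contract a random set of edges (Section~\ref{sec:contraction})\;
if $\tilde O(n)$ edges remain, broadcast them and find a min-cut locally (Section~\ref{sec:large})\;
}
\Return the smallest of these cuts and the cut around a node of degree $\delta$\;
\caption{Overview, for a parameter $k$}\label{alg:overview}
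\end{algorithm}

\paragraph{Previously known results.}
We use two theorems as black boxes.

\begin{thm}[Kutten and Peleg \cite{KP98}]\label{thm:mst}
Given integer edge weights in $[0,\poly(n)]$, the nodes can learn their incident edges in a minimum spanning tree (MST) in $\tilde O(\sqrt n+D)$ rounds.
\end{thm}

\begin{thm}[Karger \cite{Kar99}]\label{thm:sample}
For every constant $a$ there is a constant $\gamma\ge2$ such that the following holds. If each edge is kept independently with probability $p$, where $p\lambda\ge\gamma\ln n$, then with probability at least $1-n^{-a}$ the resulting spanning subgraph has edge connectivity at least $p\lambda/2$.
\end{thm}

We also use Chernoff--Hoeffding bounds and two elementary facts.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{f:mst} If $T$ is an MST, then for every $j$ the edges of $T$ of weight less than $j$ form the same components as the edges of $G$ of weight less than $j$.
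\item\label{f:diam} A connected simple $n$-node graph of minimum degree $d$ has diameter at most $3n/d$. Indeed, taking every third node of a shortest path gives nodes with disjoint neighborhoods.
\end{enumerate}

\section{Subtree Sums}\label{sec:sums}

This section shows how to aggregate over a forest of any depth. The method is the standard one of cutting the forest into shallow fragments \cite{KP98,NS14}.

\begin{lem}\label{lem:sums}
Suppose that each node $v$ knows its edges in a forest $F$ and holds a string $x_v\in\{0,1\}^b$, where $b\ge1$. Then w.h.p., in $\tilde O(b(\sqrt n+D))$ rounds, each node $v$ learns its root, its parent (if any), and $\bigoplus_{u\in\desc{F}{v}}x_u$.
\end{lem}

\begin{proof}
Mark each edge of $F$ independently with probability $1/\sqrt n$, and call the components of the unmarked edges \emph{fragments}. W.h.p.\ $O(\sqrt n)$ edges are marked. A forest has at most $n^2$ paths, so w.h.p.\ every fragment has diameter less than $s=\Theta(\sqrt n\log n)$. In $O(bs)$ rounds, the nodes of each fragment learn its smallest ID and the sum of its strings. For each marked edge, broadcast its endpoints together with these data for their two fragments. This takes $O(b\sqrt n+D)$ rounds.

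Each node now knows how the fragments of its tree are joined. It can therefore compute the root, the direction of each marked edge of its tree, and the sum of all strings below that edge. In particular, it knows the topmost node of its fragment. Flooding each fragment from this node determines the remaining parents. Finally, each fragment computes the subtree sums from its leaves upward. A node adds its own string, the sums reported by its children in the fragment, and the known sums below the marked edges to its other children. This takes $O(bs)$ rounds.
\end{proof}

\begin{cor}[cf.\ Thurimella \cite{Thu97}]\label{cor:components}
Suppose that each node knows its edges in a set $H\subseteq E$. Then w.h.p., in $\tilde O(\sqrt n+D)$ rounds, each node learns its \emph{label}, the smallest ID in its component of $(V,H)$.
\end{cor}

\begin{proof}
Compute an MST with weight $0$ on $H$ and weight $1$ elsewhere. By \ref{f:mst}, it suffices to apply Lemma~\ref{lem:sums} to its edges of weight $0$.
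\end{proof}

\section{Graph Contraction}\label{sec:contraction}

This section reduces the graph to $\tilde O(n)$ edges while keeping a min-cut. We make two independent random choices.
\begin{itemize}[itemsep=0pt]
\item Each node $v$ independently picks a uniformly random neighbor $f(v)$. Let $A$ be the set of edges $\{v,f(v)\}$.
\item Each edge independently joins a set $B$ with probability $1/(2\delta)$.
\end{itemize}
Let $\overline G$ be the multigraph obtained by contracting $A\cup B$ and deleting loops. Every cut of $\overline G$ is a cut of $G$. A cut of $G$ \emph{survives}, as a cut of $\overline G$, if it is disjoint from $A\cup B$.

\begin{thm}\label{thm:contraction}
The expected number of edges of $\overline G$ is at most $2n\ln n$. If $\lambda<\delta$, then any fixed min-cut survives with probability at least $1/32$.
\end{thm}

The theorem follows from three claims. The first is the classical count of cycles in a random mapping, the second is the sampling argument of Karger, Klein and Tarjan \cite{KKT95}, and the third is from \cite{GNT20}. (Chen and Chen \cite{CC26} recently showed, by a longer argument, that two random choices per node already leave $O(n)$ edges in expectation.)

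\begin{claim}
The number $N$ of components of $(V,A)$ satisfies $\mathbb E[N]\le(n\ln n)/\delta$.
\end{claim}

\begin{proof}
Iterating $f$ from any node leads into a cycle, so $N$ is at most the number of cycles of $f$. Fix a node $v$ and a length $h\ge2$, and reveal $v_0=v$, $v_1=f(v_0),\dots,v_{h-1}=f(v_{h-2})$. For $v$ to lie on a cycle of length $h$, these nodes must be distinct, and the still unrevealed choice $f(v_{h-1})$ must be $v$. As $G$ is simple, this has probability at most $1/\delta$. Hence the expected number of cycles of length $h$ is at most $n/(h\delta)$. Now sum over $2\le h\le n$.
\end{proof}

\begin{claim}
Given $A$, the expected number of edges of $\overline G$ is at most $2\delta N$.
\end{claim}

\begin{proof}
Reveal $B$ one edge at a time, in a fixed order. Call an edge \emph{open} if, just before its turn, its endpoints are not connected by $A$ and the revealed edges of $B$. Every edge of $\overline G$ was open. Each open edge joins $B$ with probability $1/(2\delta)$, whatever happened earlier, and then it merges two components. There are fewer than $N$ merges, so the expected number of open edges is at most $2\delta N$.
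\end{proof}

\begin{claim}
If $\lambda<\delta$ and $C$ is a min-cut, then $C$ survives with probability at least $1/32$.
\end{claim}

\begin{proof}
Let $z_v$ be the fraction of the edges at $v$ that lie in $C$, so that $\sum_v z_v\le2\lambda/\delta\le2$. Since $\lambda<\delta$, both sides of $C$ have at least two nodes. Therefore $z_v\le1/2$, as otherwise moving $v$ to the other side would give a smaller cut. Since $1-z\ge4^{-z}$ on $[0,1/2]$, the set $A$ avoids $C$ with probability $\prod_v(1-z_v)\ge4^{-2}$. Independently, $B$ avoids $C$ with probability at least $1-\lambda/(2\delta)\ge1/2$.
\end{proof}

\section{Min-Cut for Large Connectivity}\label{sec:large}

In this section the nodes learn all of $\overline G$, which gives the following.

\begin{thm}\label{thm:large}
If the nodes know an integer $k$ with $1\le k\le\lambda$, then w.h.p.\ they find a min-cut in $\tilde O(n/\sqrt k)$ rounds.
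\end{thm}

The key is to broadcast over many edge-disjoint trees at once, as in \cite{CCDGL24}. We settle for a speedup of $\sqrt k$, because then the depth of the trees is bounded simply by \ref{f:diam}.

\begin{lem}\label{lem:broadcast}
Under the same assumption, w.h.p.\ any $M$ messages can be delivered to all nodes in $\tilde O((n+M)/\sqrt k)$ rounds.
\end{lem}

\begin{proof}
Let $c=\lfloor\sqrt k/(\gamma\ln n)\rfloor$, with $\gamma$ from Theorem~\ref{thm:sample}. If $c\le1$, then $\sqrt k=O(\log n)$ and the BFS tree suffices. Otherwise give each edge and each message an independent uniform color from $\{1,\dots,c\}$. The edges of one color are a sample with $p=1/c$, and $p\lambda\ge\sqrt k\,\gamma\ln n$. So w.h.p.\ each color forms a spanning subgraph whose edge connectivity, and hence minimum degree, is at least $\sqrt k/2$. By \ref{f:diam}, its diameter is at most $6n/\sqrt k$. Also, w.h.p.\ each color receives $O(M/c+\log n)$ messages.

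Build a BFS tree from $r$ in each color, and broadcast each message over the tree of its color. The colors share no edges, so all of them run in parallel, in $O(n/\sqrt k+M/c+\log n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Repeat the following $\Theta(\log n)$ times. Draw $A$ and $B$, and label the components of $(V,A\cup B)$ by Corollary~\ref{cor:components}. Neighbors exchange labels, and the nodes count the edges of $\overline G$. If there are none, or more than $128\,n\ln n$, skip this repetition. Otherwise broadcast the two labels of each edge of $\overline G$ by Lemma~\ref{lem:broadcast}. Now every node knows $\overline G$. All nodes compute the same min-cut of $\overline G$ by a fixed deterministic rule, and each reads off its side from its label. At the end, output the smallest among these cuts and the cut around a node of degree $\delta$.

If $\lambda=\delta$, this is a min-cut. If $\lambda<\delta$, Theorem~\ref{thm:contraction} and Markov's inequality show that each repetition finds a min-cut with probability at least $1/32-1/64$, so w.h.p.\ one of them does. The time is $\tilde O(\sqrt n+D+n/\sqrt k)$. This is $\tilde O(n/\sqrt k)$, because $k\le\delta<n$ and $D\le3n/\delta$.
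\end{proof}

\section{Min-Cut for Small Connectivity}\label{sec:small}

This section handles the remaining case by listing candidate cuts and scoring them.

\begin{thm}\label{thm:small}
Given an integer $k$ with $1\le k\le n$, w.h.p.\ the nodes find in $\tilde O(k^8(\sqrt n+D))$ rounds a cut that is a min-cut if $\lambda\le k$.
\end{thm}

Let $t=\lceil12k^3\ln n\rceil$. We pack spanning trees $T_1,\dots,T_t$ greedily. The \emph{load} $\ell_i(e)$ is the number of trees among $T_1,\dots,T_{i-1}$ that contain $e$, and $T_i$ is an MST for the weights $\ell_i$. Define the forests
\[
F_{i,j}=\{e\in T_i:\ell_i(e)<j\}\qquad(1\le i\le t,\ \ 0\le j\le t),
\]
and note that $F_{i,t}=T_i$. A \emph{candidate} is a set $\desc{F_{i,j}}{v}$ with $v\ne r$. Since $r$ is a root in every forest, no candidate contains $r$, so every candidate defines a cut.

\subsection{Some Candidate Is a Min-Cut}

\begin{lem}\label{lem:packing}
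If $\lambda\le k$, then some candidate $S$ has $|\partial(S)|=\lambda$.
\end{lem}

\begin{proof}
Suppose that every candidate has at least $\lambda+1$ boundary edges. Put $\epsilon=1/(2\lambda)$ and $w_i(X)=\sum_{e\in X}(1+\epsilon)^{\ell_i(e)}$ for $X\subseteq E$ and $1\le i\le t+1$. We bound $w_{t+1}(E)$ from both sides.

\emph{Lower bound.} Let $C$ be a min-cut. If some $T_i$ had exactly one edge in $C$, then $C$ would be the boundary of the subtree below that edge, which is a candidate. So every tree has at least two edges in $C$, and some $e\in C$ has $\ell_{t+1}(e)\ge2t/\lambda$. Using $\ln(1+\epsilon)\ge\epsilon/(1+\epsilon)$, we get
\begin{equation}\label{eq:lower}
\ln w_{t+1}(E)\ \ge\ \frac{2t}{\lambda}\cdot\frac{\epsilon}{1+\epsilon}\ =\ \frac{2\epsilon t}{\lambda+1/2}.
\end{equation}

\emph{Upper bound.} Fix $i$ and $j$. The forest $F_{i,j}$ has $|T_i\setminus F_{i,j}|$ components that do not contain $r$, and each of them is a candidate. By \ref{f:mst}, every edge leaving one of them has load at least $j$. An edge leaves at most two components, so
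\[
(\lambda+1)\,\bigl|\{e\in T_i:\ell_i(e)\ge j\}\bigr|\ \le\ 2\,\bigl|\{e\in E:\ell_i(e)\ge j\}\bigr|.
\]
Multiply this by $\alpha_j$, where $\alpha_0=1$ and $\alpha_j=\epsilon(1+\epsilon)^{j-1}$ for $j\ge1$, and sum over $0\le j\le t$. Since $\alpha_0+\dots+\alpha_\ell=(1+\epsilon)^\ell$, the result is $(\lambda+1)\,w_i(T_i)\le2\,w_i(E)$. Hence
\[
w_{i+1}(E)=w_i(E)+\epsilon\,w_i(T_i)\le\Bigl(1+\frac{2\epsilon}{\lambda+1}\Bigr)w_i(E),
\]
and since $w_1(E)=m$,
\begin{equation}\label{eq:upper}
\ln w_{t+1}(E)\ \le\ \ln m+\frac{2\epsilon t}{\lambda+1}.
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives
\[
\ln m\ \ge\ \frac{t}{\lambda(2\lambda+1)(\lambda+1)}\ \ge\ \frac{t}{6k^3}\ \ge\ 2\ln n,
\]
which contradicts $m<n^2$.
\end{proof}

\subsection{Distributed Implementation}

Give each edge $e$ a string $y_e\in\{0,1\}^b$, where all bits are independent and equal $1$ with probability $1/(4k)$. Let $x_v=\bigoplus_{e\ni v}y_e$. The \emph{score} of a set $S$ is the fraction of ones in $\bigoplus_{v\in S}x_v$.

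\begin{lem}\label{lem:score}
For a suitable $b=\Theta(k^2\log n)$, if $\lambda\le k$, then w.h.p.\ every candidate $S$ of least score has $|\partial(S)|=\lambda$.
\end{lem}

\begin{proof}
Edges inside $S$ cancel, so $\bigoplus_{v\in S}x_v=\bigoplus_{e\in\partial(S)}y_e$. The bits of this string are independent, and each equals $1$ with probability $\pi(|\partial(S)|)$, where
\[
\pi(z)=\frac12\Bigl(1-\Bigl(1-\frac1{2k}\Bigr)^{z}\Bigr).
\]
The function $\pi$ is increasing, and $\pi(\lambda+1)-\pi(\lambda)=\frac1{4k}(1-\frac1{2k})^\lambda\ge\frac1{8k}$ because $\lambda\le k$. By Hoeffding's inequality, the score of a fixed set differs from its mean by $\frac1{16k}$ or more with probability at most $2e^{-b/(128k^2)}$. There are $\poly(n)$ candidates and they do not depend on the strings, so w.h.p.\ this happens to none of them. Then the candidate from Lemma~\ref{lem:packing} has a strictly smaller score than every candidate with more than $\lambda$ boundary edges.
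\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Compute the $t$ trees by Theorem~\ref{thm:mst}, with each node recording the loads of its own edges. Draw the strings $y_e$, which takes $O(b)$ rounds. Apply Lemma~\ref{lem:sums} to each of the $t(t+1)$ forests, so that each node $v\ne r$ learns the scores of all its candidates. Over the BFS tree, select and announce a triple $(i,j,v)$ of least score.

The selected candidate is the component of $v$ in $F_{i,j}$ after the edge from $v$ to its parent, if any, is deleted. Label these components by Corollary~\ref{cor:components}, and let $v$ announce its label. Now every node knows its side of the cut. Correctness follows from Lemma~\ref{lem:score}, and the time is $\tilde O(t^2b(\sqrt n+D))=\tilde O(k^8(\sqrt n+D))$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
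Let $R=\sqrt n+D'$ and $k=\lceil(n/R)^{2/17}\rceil$. Since $1\le R\le2n$, we have $1\le k\le n$ and $k=\Theta((n/R)^{2/17})$. Find a cut $C$ by Theorem~\ref{thm:small} and compute its size. W.h.p.\ one of the following holds.
\begin{itemize}[itemsep=0pt]
\item $|C|\le k$. Then $\lambda\le k$, so $C$ is a min-cut and we output it.
\item $|C|>k$. Then $\lambda>k$, as otherwise $|C|=\lambda\le k$. We find a min-cut by Theorem~\ref{thm:large}.
\end{itemize}
In $O(D)$ further rounds, every node learns $\lambda$ and its edges in the cut. The total time is
\[
\tilde O\bigl(k^8R+n/\sqrt k\bigr)=\tilde O\bigl(n^{16/17}R^{1/17}\bigr)=\tilde O\bigl(n^{1-1/17}D^{1/17}+n^{1-1/34}\bigr).
\]
Finally, $D<n$ gives $n(D/n)^{1/17}\le n(D/n)^{1/353}$, and $n^{1-1/34}\le n^{1-1/706}$.
\end{proof}

\section{Open Problems}

Our algorithm for large $\lambda$ uses the simplicity of the graph twice, to shrink it and to bound the depth of the broadcast trees. Is there a comparably short proof of a sublinear bound for weighted graphs? For simple graphs, can the $\tilde O(\sqrt n+D)$ bound of \cite{DEMN21} be reached without a search for 2-respecting cuts?

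\end{document}
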